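\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\xx}{\mathcal X}
\newcommand{\pp}{\mathcal P}
\newcommand{\vv}{\mathcal V}
\newcommand{\sy}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Universality of reduction types]{Universality of reduction types of curves in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$. If $k$ has characteristic zero, a theorem of Winters characterizes the reduction types of curves over $R$ by a divisibility condition. We show that if $k$ has characteristic $p>0$, then realizing a reduction type is at least as hard as solving polynomial equations. To every system of equations over $\F_p$ we attach, in polynomial time, a reduction type whose realizations over $R$ display, as cross-ratios of nodes, exactly the solutions with coordinates in $k\setminus\{0,1\}$.

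In particular, the theorem of Winters fails for every $p$, both in equal and in mixed characteristic, and it is NP-hard to decide which reduction types occur over $R$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a complete discrete valuation ring, with uniformizer $\pi$ and algebraically closed residue field $k$. A smooth projective curve over the fraction field of $R$ has a regular model whose special fibre $\sum m_iC_i$ has strict normal crossings. The dual graph of this fibre, labelled with the multiplicities and genera of the components, is a \emph{reduction type}. Since the fibre is a principal divisor,
\begin{equation}\label{divis}
m_i\ \mbox{ divides }\ \sum\nolimits_{j\ne i}m_j\,(C_i\cdot C_j),\qquad\mbox{for all }i.
\end{equation}
The realizability problem asks which labelled graphs satisfying (\ref{divis}) come from curves.

The fibres of genus one were classified by Kodaira and N\'eron \cite{Kod,Ner}, and the complex fibres of genus two by Namikawa and Ueno \cite{NU}. Artin and Winters studied the numerical possibilities in arbitrary genus \cite{AW}. The basic existence result is due to Winters \cite{Win}: condition (\ref{divis}) suffices over $k[[\pi]]$, provided that the characteristic of $k$ divides no $m_i$. For genus greater than one, in positive or mixed characteristic, the problem is recorded as open in the recent paper \cite[Rem. 1.6]{MM}.

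We prove that in residue characteristic $p$ the problem is universal, so that no criterion as simple as (\ref{divis}) can exist unless $\mathrm P=\mathrm{NP}$.

A \emph{marking} of a reduction type consists of a vertex of genus zero and an ordered quadruple of distinct edges at this vertex. In any realization, a marking gives four points on a projective line, hence a cross-ratio in $k\setminus\{0,1\}$.

\medskip\noindent{\bf Theorem A. }{\it Fix a prime $p$. Given $f_1,\dots,f_l\in\F_p[x_1,\dots,x_m]$, with $m\ge1$, one can construct in polynomial time a reduction type $T$ with $m$ markings which has the following property. For every $R$ of residue characteristic $p$, the vectors of cross-ratios of the realizations of $T$ over $R$ form the set
$$
\left\{x\in(k\setminus\{0,1\})^m\mid f_1(x)=\cdots=f_l(x)=0\right\}.
$$
All genera of $T$ are zero, and its multiplicities are bounded in terms of $p$ alone.}

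\medskip\noindent{\bf Theorem B. }{\it For every prime $p$, some reduction types are realizable over no $R$ of residue characteristic $p$. For each such $R$, the solvability in $\overline{\F}_p$ of polynomial systems over $\F_p$ reduces in polynomial time to the realizability of reduction types over $R$. In particular, the latter problem is NP-hard.}\medskip

Theorem A is a statement in the spirit of the theorems of Mn\"ev and Vakil \cite{Mn,Vak}. The closest precedent known to us is Cartwright's universality theorem for lifting a graph together with a divisor of rank two \cite{Car}. Here, no divisor or embedding is prescribed: the equations are forced by the labelled graph alone. We do not address upper bounds for the complexity of realizability.

The mechanism is the following. Along a union of rational components whose multiplicities are highly divisible by $p$, the function $\pi$ is a high power of a local equation times a unit $1+\xi$. The function $\xi$ is well defined to high order, and the rest of the fibre can be used to dictate its divisor. At a cusp, the existence of $\xi$ imposes equations on the positions of the nodes of one component. A quotient $\xi^M/\pi$ transmits these positions to the other components. Equations of a similar kind, on a single line, occur in the work of Green and Matignon on automorphisms of $p$-adic discs \cite{GM}.

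Section \ref{secPatch} provides an existence criterion for models, and Section \ref{secBlocks} puts polynomial systems into a normal form. In Section \ref{secType} we attach a reduction type to each system in normal form. Both theorems are derived in Section \ref{secUniv}.

\section{Construction of models by patching}\label{secPatch}

From now on, $k$ has characteristic $p>0$. A \emph{model} is a regular, flat, projective $R$-scheme whose generic fibre is a smooth, geometrically connected curve.

\defn A \emph{reduction type} is a finite connected graph without loops, whose vertices carry genera $g_i\ge0$ and multiplicities $m_i\ge1$. We require that $\gcd(m_i)=1$ and that (\ref{divis}) holds, with $C_i\cdot C_j$ read as the number of edges joining $i$ and $j$.

A \emph{realization} of a reduction type $T$ is a model whose special fibre has strict normal crossings, together with an isomorphism between its labelled dual graph and $T$.\medskip

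The cross-ratio of four points is the coordinate of the fourth one, when the first three are placed at $\infty,0,1$.

\subsection{The valuation ring of a branch}
Let $\kappa=k((z))$, let $\oo$ be the $\pi$-adic completion of $R[[z]][1/z]$, and put $\Lambda=\oo[[s]]$. This is a complete regular local ring, with parameters $\pi,s$ and residue field $\kappa$. For any $g\in\Lambda$, the quotient $O=\Lambda/(\pi-sg)$ is a complete discrete valuation ring with uniformizer $s$. Denote its valuation by $v$.

\begin{lemma}\label{hensel}
Let $t\in s^m\Lambda^*$, and suppose that
$$
\delta=\min\{v(s\,\partial_st/t),\ v(\partial_zt/t)\}
$$
is finite. For every $\eta\in O$ with $v(\eta)>2\delta$, there is a local $R$-homomorphism $\rho\colon\Lambda\to O$ which induces the identity on $\kappa$, maps $s$ to a uniformizer, and satisfies $\rho(t)=t(1+\eta)$.
\end{lemma}

\begin{proof}
The substitutions $s\mapsto s(1+H)$ and $z\mapsto z+H$ define two $R$-homomorphisms $\Lambda\to O[[H]]$. One of them maps $t$ to $t(1+c_1H+c_2H^2+\cdots)$, with $v(c_1)=\delta$. The equation
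$$
w+c_2w^2+c_1c_3w^3+c_1^2c_4w^4+\cdots=\eta/c_1^2
$$
has a solution $w$ in the maximal ideal of $O$. We obtain $\rho$ by setting $H=c_1w$.
\end{proof}

\subsection{Patching data}
Consider finitely many projective lines $C_i$ over $k$, each with a coordinate $x$ and a multiplicity $m_i\ge1$. Consider also a finite set $\pp$ and, for each $P\in\pp$, a reduced plane curve germ
$$
F_P=\prod\nolimits_bf_b\in A_P=k[[X,Y]],\qquad f_b\ \mbox{ irreducible}.
$$
To each branch $b$ we assign a point $x_b$ on some line $C_{i(b)}$, and a $k$-isomorphism between the normalization of $A_P/(f_b)$ and the completed local ring of $C_{i(b)}$ at $x_b$. The points $x_b$ must be pairwise different, and every line must contain at least one of them.

Pinching the lines along the subalgebras $A_P/(F_P)$, which have finite codimension in their normalizations, yields a reduced projective curve $C$ with $\widehat\oo_{C,P}=A_P/(F_P)$. We assume that $C$ is connected. Write $U_i$ for the complement of the points $x_b$ in $C_i$. Let $A_b$ be the completion of the localization of $A_P$ at $(f_b)$. Its residue field is identified with the completion $\kappa_b$ of $k(C_{i(b)})$ at $x_b$.

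\defn A \emph{patching datum} on $C$ consists of elements
$$
t_P\in A_P^*\cdot\prod\nolimits_bf_b^{m_{i(b)}},\qquad t_i\in s^{m_i}\,\oo(U_i)[[s]]^*,
$$
and $k$-isomorphisms $\theta_b\colon A_b\to\kappa_b[[s]]$ inducing the identity on $\kappa_b$, subject to the following conditions. If
$$
\delta_i=\min\{\ord_s(s\,\partial_st_i/t_i),\ \ord_s(\partial_xt_i/t_i)\},
$$
then for each branch $b$ at $P$, with $i=i(b)$, we have
\begin{equation}\label{match}
2\delta_i<m_i,\qquad \theta_b(t_P)/t_i\equiv1\pmod{s^{2\delta_i+1}}.
\end{equation}

The next result is proved by formal patching, a standard technique for which we refer to \cite{HS}. Note that the datum involves only the field $k$, whereas the conclusion holds for every $R$.

\begin{proposition}\label{patch}
Suppose that $C$ carries a patching datum and some $m_i$ equals one. Then there is a model over $R$ whose reduced special fibre is $C$, with multiplicities $m_i$.
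\end{proposition}

\begin{proof}
\emph{Step 1: local pieces.} Lift each $f_b$ to an element $\tilde f_b$ of the ideal $(X,Y)$ of $R[[X,Y]]$. Put $\tilde F_P=\prod\tilde f_b$, and lift $t_P$ to a unit multiple $\tilde t_P$ of $\prod\tilde f_b^{m_{i(b)}}$. The ring
$$
B_P=R[[X,Y]]/(\tilde t_P-\pi)
$$
is regular, with parameters $X,Y$, and $B_P/(\tilde F_P)=A_P/(F_P)$.

Let $\tilde\oo_i$ be the restriction to $U_i$ of the structure sheaf of the $\pi$-adic completion of $\PP^1_R$. Lift $t_i$ to $\tilde t_i\in s^{m_i}\tilde\oo_i(U_i)[[s]]^*$, and put
$$
\mathcal B_i=\tilde\oo_i[[s]]/(\tilde t_i-\pi).
$$
Then $s$ is not a zero divisor in $\mathcal B_i$, and $\mathcal B_i/(s)=\oo_{U_i}$.

\medskip\emph{Step 2: comparison along a branch.} Fix a branch $b$ at $P$, and put $i=i(b)$. Lift a local coordinate $z=x-x_b$, or $z=1/x$, to $\PP^1_R$. Expansion in $z$ maps the sections of $\mathcal B_i$ over any nonempty open set to
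$O_b=\Lambda/(\tilde t_i-\pi)$.

\medskip\noindent{\bf Claim. }The completed localization of $B_P$ at $(\tilde f_b)$ is $R$-isomorphic to $O_b$, by an isomorphism inducing the identity on $\kappa_b$.\medskip

Let $\Lambda'$ be the completed localization of $R[[X,Y]]$ at $(\pi,\tilde f_b)$. The local homomorphism $R[Z]_{(\pi,Z)}\to\Lambda'$, $Z\mapsto\tilde f_b$, is flat, and its closed fibre $\kappa_b$ is separable over $k$. Hence it is formally smooth for the adic topologies \cite[$0_{\rm IV}$, 19.7.1]{EGA}. Map $Z$ to a lift of $\theta_b(f_b)$ in $s\Lambda^*$. By formal smoothness, $\theta_b$ lifts to an $R[Z]$-homomorphism $\tilde\theta\colon\Lambda'\to\Lambda$. This is an isomorphism, because it identifies the residue fields and maps regular parameters to regular parameters. By (\ref{match}),
$$
\tilde\theta(\tilde t_P)-\pi=\tilde t_i\left(1+s^{2\delta_i+1}a\right)-\pi\left(1-\tilde t_ic\right)
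$$
for some $a,c\in\Lambda$. As $m_i>2\delta_i$, this element is a unit multiple of $\tilde t_i(1+\eta)-\pi$, for some $\eta\in s^{2\delta_i+1}\Lambda$. Thus, the ring in the Claim is isomorphic to $O=\Lambda/(\pi-\tilde t_i(1+\eta))$.

In $O$ we have $v(\pi)=m_i>\delta_i$, so that the invariant $\delta$ of $\tilde t_i$ in Lemma \ref{hensel} equals $\delta_i$. The lemma provides $\rho\colon\Lambda\to O$ with $\rho(\tilde t_i)=\pi$. The induced map $O_b\to O$ preserves uniformizers and residue fields, so it is an isomorphism. The Claim is proved.

\medskip\emph{Step 3: gluing.} Denote by $j_i\colon U_i\to C$ the inclusion. For $N\ge1$, let $\mathcal A_N$ be the kernel of the difference map
$$
\bigoplus\nolimits_PB_P/(\tilde F_P^N)\ \oplus\ \bigoplus\nolimits_ij_{i*}\left(\mathcal B_i/(s^N)\right)\longrightarrow\bigoplus\nolimits_bO_b/(s^N),
$$
where the first and last terms are skyscraper sheaves on $C$, supported on $\pp$. This kernel is a sheaf of $R$-algebras.

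Filter all terms by the powers of $\tilde F_P$ and $s$. Let $\gamma_P\in\prod_b\kappa_b^*$ be the residue of $\tilde F_P/s$ on the branches at $P$. Let $\mathcal L$ be the invertible fractional ideal on $C$ which is trivial off $\pp$ and has completion $\gamma_P\widehat\oo_{C,P}$ at $P$. In degree $\nu$, the graded difference map has kernel $\mathcal L^\nu$. It is onto by weak approximation, because $\gamma_P^\nu\widehat\oo_{C,P}$ is open in $\prod_b\kappa_b$. Therefore $\mathcal A_1=\oo_C$, and $\mathcal A_{N+1}\to\mathcal A_N$ is onto, with kernel $\mathcal L^N$.

It follows that the $\mathcal A_N$ define a noetherian formal scheme, in which $C$ is a Cartier divisor \cite[I, 5.1.9, 10.6.4]{EGA}. Its structure sheaf on $U_i$ is $\mathcal B_i$. Its completed local ring at $P$ is $B_P$, as one checks modulo an equation of $C$. Hence it is regular, and the divisor of $\pi$ has support $C$ and multiplicities $m_i$. In particular, it is flat and proper over $R$.

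An ample line bundle on $C$ lifts to all thickenings, since $H^2(C,\mathcal L^N)=0$. By Grothendieck's algebraization theorem \cite[III, 5.4.5]{EGA}, our formal scheme is the completion of a projective $R$-scheme $\xx$, which is flat, regular and connected. A component of multiplicity one provides a section, so the generic fibre is geometrically connected.

\medskip\emph{Step 4: smoothness.} If $R$ has characteristic zero, the generic fibre is smooth because it is regular. Suppose that $R=k[[\pi]]$, and take all lifts through $k\subset R$. Each completed local ring of $\xx$ at a closed point has the form $k[[X,Y]]$, with $\pi$ acting as $t=t_P$ or $t=t_i$. It suffices to modify the datum beforehand, so that $\partial_Xt$ and $\partial_Yt$ generate the unit ideal of $k[[X,Y]][1/t]$.

By the definition of $\delta_i$, this holds at all but finitely many points of $U_i$. We add these points to $\pp$, with $t_P=t_i$ and the obvious $\theta_b$. Now take $P\in\pp$ and put $G=F_P^N$, where $N$ is a multiple of $p$ greater than every $2\delta_i$. For $a,c\in k$, multiplying $t_P$ by $(1+aGX)(1+cGY)$ preserves (\ref{match}), and turns its logarithmic derivatives into
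$$
\frac{\partial_Xt_P}{t_P}+\frac{aG}{1+aGX},\qquad\frac{\partial_Yt_P}{t_P}+\frac{cG}{1+cGY}.
$$
Choose $a$ so that the first one is nonzero. It then lies in finitely many primes of the Dedekind domain $A_P[1/t_P]$. Each of these primes contains the second one for at most one value of $c$, and we choose any other value.
\end{proof}

\section{Block systems}\label{secBlocks}

We fix the integers
$$
r=p^2,\qquad n=3r,\qquad M=p^{10}.
$$
To each \emph{level} $\ell\in\{1,2\}$ we attach four more integers:
$$
(e,\mu)=\begin{cases}(p,\ p+1),&\mbox{if }\ell+1=p,\\(p^2,\ \ell+1),&\mbox{otherwise},\end{cases}\qquad\quad q=M/e,\qquad d=er.
$$
Thus, $e$ is a power of $p$, the integer $\mu\le4$ is prime to $p$, and
\begin{equation}\label{numbers}
\min\{e,\mu\}=\ell+1,\qquad(e-1)(\mu-1)<p^3,\qquad d+1<p^5,\qquad p^8\mid q.
\end{equation}

\defn A \emph{block system} $\sy$ is a finite set $\vv$ of \emph{letters}, covered by a nonempty finite family of \emph{blocks}. Each block $\sigma$ is a subset of $\vv$ with $n-1$ elements, endowed with a level.

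When a block is under discussion, $\ell,e,\mu,q,d$ refer to its level. For a map $y\colon\vv\to k$ and a subset $I\subset\vv$, we write
$$
u_I(z)=\prod\nolimits_{v\in I}(1-y_vz).
$$
We say that $y$ is a \emph{solution} if, for every block $\sigma$, it is injective on $\sigma$ and
$$
u_\sigma\equiv1\pmod{z^{\ell+1}}.
$$
A solution is \emph{good} if all $y_v$ are nonzero and, for every block $\sigma$, the coefficient of $z^\mu$ in $u_\sigma$ is nonzero.

\subsection{Relations between letters}
Let $I,J$ be sets of letters of the same cardinality $j\in\{2,3\}$. To \emph{impose} $I\sim_\ell J$ means to add a set $Z$ of $n-1-j$ new letters, used nowhere else, and the two blocks $I\cup Z$, $J\cup Z$ of level $\ell$.

\begin{lemma}\label{impose}
After imposing $I\sim_\ell J$, every solution is injective on $I$ and on $J$, and satisfies $u_I\equiv u_J\pmod{z^{\ell+1}}$. Conversely, every map $y\colon I\cup J\to k^*$ with these properties extends to a good solution on the two new blocks.
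\end{lemma}

\begin{proof}
The first statement is clear. For the converse, put $\nu=n-1-j\ge8$. We look for $u_Z=1+c_1z+\cdots+c_\nu z^\nu$. The congruence $u_Iu_Z\equiv1\pmod{z^{\ell+1}}$ determines $c_1,\dots,c_\ell$ and leaves the other coefficients free. We need
$$
g=x^\nu+c_1x^{\nu-1}+\cdots+c_\nu
$$
to have simple roots, different from $0$ and from the given values $y_v$. We also need $z^\mu$ to appear in $u_Iu_Z$ and in $u_Ju_Z$.

Each of these conditions defines a nonempty open subset of the affine space of free coefficients. For the last one, recall that $\mu>\ell$. For the others, take $c_{\nu-1}\ne0$, so that $g'\ne0$; then all but finitely many values of $c_\nu$ work.
\end{proof}

\subsection{Encoding polynomial equations}
Let $f_1,\dots,f_l\in\F_p[x_1,\dots,x_m]$, with $m\ge1$, be given as lists of monomials or by straight-line programs. Let $S(k)$ be the set of their common zeros in $(k\setminus\{0,1\})^m$.

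\begin{proposition}\label{encode}
One can construct in polynomial time a block system, independent of $k$, with letters $a_0,b_0,c_1,\dots,c_m$ and blocks $\sigma_i\supset\{a_0,b_0,c_i\}$, such that the vector
$$
\lambda(y)=\left(\frac{y_{c_i}-y_{a_0}}{y_{b_0}-y_{a_0}}\right)_{1\le i\le m}
$$
belongs to $S(k)$ for every solution $y$. Moreover, every element of $S(k)$ equals $\lambda(y)$ for some good solution $y$.
\end{proposition}

\begin{proof}
Put $x_0=1$. By introducing variables for intermediate results, we may replace the given equations with equations of the forms
\begin{equation}\label{forms}
x_i=x_j,\qquad x_i+x_j=x_h,\qquad x_ix_j=x_h,
\end{equation}
where the indices in each equation are pairwise different.

We may also assume that each point of $S(k)$ extends to a solution of (\ref{forms}) in which $\Phi(x_i,x_j)\ne0$ for every product $x_ix_j=x_h$, where
\begin{multline*}
\Phi(A,B)=(B-A)(A-1-AB)(B-1-AB)\\\cdot(1-AB)(A+B-1)(A+B-AB).
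\end{multline*}
Indeed, as in \cite{Bea}, we compute each product with the aid of two new free variables $u,w$, by the formula
$$
x_ix_j=(x_i+u)(x_j+w)-(x_i+u)w-u(x_j+w)+uw.
$$
For general $(u,w)\in k^2$, none of the four pairs of factors is a zero of $\Phi$.

Take two letters $a_i,b_i$ for each variable, including $x_0$, and write $\Delta_i=y_{b_i}-y_{a_i}$. We can require $y_v-y_{v'}=\Delta_i$ by imposing $\{v,a_i\}\sim_1\{v',b_i\}$. We build the system as follows.
\begin{enumerate}
\item[(i)] For $x_i=x_j$, require $y_{b_j}-y_{a_j}=\Delta_i$.
\item[(ii)] For $x_i+x_j=x_h$, impose $\{b_i,b_j,a_h\}\sim_1\{a_i,a_j,b_h\}$.
\item[(iii)] For $x_ix_j=x_h$, take two triples of new letters and impose $\sim_2$ between them. Denoting their values by $\alpha,\beta,\gamma$ and $\alpha',\beta',\gamma'$, require
$$
\alpha'-\beta=\Delta_i,\quad\alpha'-\gamma=\Delta_j,\quad\alpha-\beta'=\Delta_0,\quad\alpha-\gamma'=\Delta_h.
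$$
\item[(iv)] For $1\le i\le m$, take a new letter $c_i$ and require $y_{c_i}-y_{a_0}=\Delta_i$. Also, impose $I\sim_1I$ for $I=\{a_0,b_0,c_i\}$, and let $\sigma_i$ be one of the two resulting blocks.
\end{enumerate}

If $\alpha+\beta+\gamma=\alpha'+\beta'+\gamma'$, a direct expansion gives
\begin{multline}\label{identity}
(\alpha\beta+\alpha\gamma+\beta\gamma)-(\alpha'\beta'+\alpha'\gamma'+\beta'\gamma')\\=(\alpha'-\beta)(\alpha'-\gamma)-(\alpha-\beta')(\alpha-\gamma').
\end{multline}
Let $y$ be a solution. By (\ref{identity}), item (iii) forces $\Delta_i\Delta_j=\Delta_0\Delta_h$. By (iv), we have $\Delta_0\ne0$ and $\Delta_i/\Delta_0\ne0,1$ for $1\le i\le m$. Hence the elements $x_i=\Delta_i/\Delta_0$ satisfy (\ref{forms}), and $\lambda(y)\in S(k)$.

Conversely, extend a point of $S(k)$ to a solution of (\ref{forms}) as above. Set $y_{a_i}=0$, $y_{b_i}=x_i$ and $y_{c_i}=x_i$. In (iii), with $A=x_i$ and $B=x_j$, set
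\begin{align*}
(\alpha,\beta,\gamma)&=(0,\ B-1-AB,\ A-1-AB),\\
(\alpha',\beta',\gamma')&=(A+B-1-AB,\ -1,\ -AB).
\end{align*}
Each triple has distinct entries, because $\Phi(A,B)\ne0$. All the required congruences $u_I\equiv u_J$ hold.

Divide these letters into groups: the set $\{a_0,b_0,c_1,\dots,c_m\}$, the pairs $\{a_i,b_i\}$ for $i\ne0$, and the sextuples in (iii). Adding a constant to all values in one group preserves the congruences, by (\ref{identity}), and it preserves $\lambda(y)$. For general constants, all values are nonzero and different groups share no value. Then $y$ is injective on both sides of each imposed relation, and Lemma \ref{impose} extends it to a good solution.
\end{proof}

\section{The reduction type of a block system}\label{secType}

\subsection{The configuration}\label{subsecConf}
Fix a block system $\sy$. It is convenient to describe first a fibre without normal crossings. Its components are rational curves: one curve $\Gamma$, a curve $V_v$ for each letter, and two curves $E_\sigma,B_\sigma$ for each block. The fibre is
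$$
D=\Gamma+\sum\nolimits_vM\,V_v+\sum\nolimits_\sigma\left(rM\,E_\sigma+q\,B_\sigma\right).
$$
Each singular point of the reduced fibre lies on exactly two components. These points are the following.
\begin{enumerate}
\item[(a)] For $v\in\sigma$, the curves $E_\sigma$ and $V_v$ cross transversally at one point $P_{\sigma,v}$.
\item[(b)] The curves $E_\sigma$ and $B_\sigma$ meet at one point $Q_\sigma$. In suitable regular parameters $X,Y$, the curve $B_\sigma$ is $X=0$, while $E_\sigma$ has a single branch, on whose normalization $X$ and $Y$ have orders $e$ and $\mu$.
\item[(c)] The curves $B_\sigma$ and $\Gamma$ cross transversally at $d+1$ points. They meet at one more point, where both are smooth and their intersection number is $q-d-1$.
\end{enumerate}

Condition (\ref{divis}) holds. For $\Gamma$ and $V_v$ this is clear. For $B_\sigma$ the sum is $erM+q$, and for $E_\sigma$ it is $(n-1)M+eq=3rM$. In particular, $E_\sigma^2=-3$ in any model with this fibre.

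A point of type (b) is resolved by the blow-ups prescribed by the Euclidean algorithm for $(e,\mu)$. The tangency in (c) is resolved by $q-d-1$ blow-ups. In both cases, the resulting local graph and its multiplicities depend only on $p$ and $\ell$.

\defn The reduction type $T(\sy)$ is the labelled graph obtained from the above configuration by inserting these local graphs.\medskip

All genera of $T(\sy)$ are zero. For fixed $p$, its multiplicities are bounded and its size is linear in the number of blocks. The vertex $E_\sigma$ has $n$ edges: one towards each $V_v$ with $v\in\sigma$, and one coming from $Q_\sigma$.

\defn A realization of $T(\sy)$ \emph{displays} a map $y\colon\vv\to k$ if each component $E_\sigma$ has a coordinate in which its node with $V_v$ is $y_v$, for all $v\in\sigma$, and its remaining node is $\infty$.

\subsection{From realizations to solutions}

\begin{proposition}\label{down}
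Every realization of $T(\sy)$ displays a solution of $\sy$.
\end{proposition}

\begin{proof}
The graph determines all self-intersections. By Castelnuovo's criterion \cite[Thm. 9.3.8]{Liu}, we may contract the inserted curves in reverse order, obtaining a model $\xx$ with special fibre $D$. The multiplicity of a curve at the centre of a blow-up is the intersection number of its strict transform with the exceptional curve, so it is determined by the graph too. Hence, the intersection points and local intersection numbers in $\xx$ are those listed in Section \ref{subsecConf}, and the curves $\Gamma,V_v,B_\sigma$ are smooth. Also, $Q_\sigma$ is the only singular point of $E_\sigma$. It is unibranch, of multiplicity $\ell+1$ and conductor exponent $(e-1)(\mu-1)$. By (\ref{numbers}), for a parameter $z$ on the normalization,
\begin{equation}\label{cusp}
k+z^{p^3}k[[z]]\ \subset\ \widehat\oo_{E_\sigma,Q_\sigma}\ \subset\ k+z^{\ell+1}k[[z]].
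\end{equation}

Let $W$ be the reduced union of all $E_\sigma$ and $V_v$, and let $\mathcal I$ be its ideal in $\xx$. Put $N=p^5$.

\medskip\emph{Step 1: the function $\xi$.} On the neighbourhood $\xx\setminus\Gamma$ of $W$, the principal divisor $D$ is divisible by $p^8$. Thus, $D/p^8$ defines a class of $p$-power order in $\Pic(W)$.

Let $W'$ be obtained by normalizing $W$ at the points $Q_\sigma$. It is a nodal curve with smooth rational components. Hence $\Pic(W')$ is an extension of a free abelian group by a power of $k^*$, and it has no $p$-torsion. The kernel of $\Pic(W)\to\Pic(W')$ is a quotient of $\prod_\sigma k[[z]]^*/\widehat\oo^{\,*}_{E_\sigma,Q_\sigma}$, which is killed by $p^3$ because of (\ref{cusp}). Therefore, the class of $D/N$ in $\Pic(W)$ is trivial.

Consequently, $W$ is covered by open subsets of $\xx\setminus\Gamma$ on which $D/N$ has equations $\tau_\alpha$ with $\tau_\alpha/\tau_\beta\in1+\mathcal I$. We take each open set to meet only one connected component of $W$. Since $p\in\pi R$ and $\pi\in\mathcal I^N$, we have $(1+\mathcal I)^N\subset1+\mathcal I^N$. Thus, the units $\pi/\tau_\alpha^N$ agree modulo $\mathcal I^N$. Their common restriction to $W$ is constant on each connected component. After multiplying the $\tau_\alpha$ by units of $R$, we may suppose that it is $1$. We get
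\begin{equation}\label{xi}
\pi=(1+\xi_\alpha)\,\tau_\alpha^N,\qquad\xi_\alpha\in\mathcal I,\qquad\xi_\alpha\equiv\xi_\beta\pmod{\mathcal I^N}.
\end{equation}

In the next two steps we fix a block $\sigma$ and omit it from the notation of curves and points.

\medskip\emph{Step 2: the order of $\xi$ along $E$ is at most $r$.} Take a coordinate $x$ on $B$ which is $0$ at $Q$ and $\infty$ at the point of tangency with $\Gamma$. Let $U(x)$ be the polynomial of degree $d+1$, with $U(0)=1$, whose roots are the other points of $B\cap\Gamma$.

Let $f$ be a local equation of $B$ at $Q$. The divisor of the rational function $(\pi/f^q)|_B$ is congruent to $\Gamma|_B$ modulo $q$, and so is the divisor of $U$. As $B$ is a line, the quotient of these two functions is a $q$-th power. Since $N$ divides $q$, equation (\ref{xi}) shows that, for an open set of the cover containing $Q$,
$$
1+\xi_\alpha|_B=U\,g^N,\qquad g\in k(x),\quad g(0)=1.
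$$
Hence $\xi_\alpha|_B\equiv U-1\pmod{x^N}$. As $d+1<N$, we deduce that
$$
\ord_Q\left(\xi_\alpha|_B\right)\le d+1<e(r+1).
$$
Since $B\cdot E=e$, the order $\nu$ of $\xi_\alpha$ along $E$ is at most $r$.

\medskip\emph{Step 3: the equations of the block.} The line bundle $\mathcal N=\oo(-E)|_E$ has degree $3$. As $\nu<N$, the leading terms of the $\xi_\alpha$ along $E$ glue to a nonzero section $h$ of $\mathcal N^\nu$. It vanishes at the $n-1=3r-1$ points $P_v$, because $\xi_\alpha$ vanishes on $V_v$. Thus $3\nu\ge3r-1$, which forces $\nu=r$ and
$$
\operatorname{div}(h)=P_0+\sum\nolimits_{v\in\sigma}P_v
$$
for some point $P_0$, possibly equal to one of the $P_v$. We have $P_0\ne Q$, because a zero at $Q$ would have length at least two.

Take an affine coordinate $x$ on $E\setminus\{Q\}$ with $x(P_0)=0$. Put $z=1/x$ and $x_v=x(P_v)$. Let $\omega$ be a rational section of $\mathcal N$ which is a generator at $Q$. Comparing divisors modulo $r$ on the normalization of $E$, and using that $r$ divides $n$, we find
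$$
h/\omega^r=g^r\prod\nolimits_{v\in\sigma}(1-x_vz),\qquad g\in k[[z]]^*.
$$
The left side is a unit of $\oo_{E,Q}$, so it is constant modulo $z^{\ell+1}$ by (\ref{cusp}). The same is true of $g^r$, because $r$ is a power of $p$ greater than $\ell$. Therefore,
\begin{equation}\label{blockeq}
\prod\nolimits_{v\in\sigma}(1-x_vz)\equiv1\pmod{z^{\ell+1}}.
\end{equation}
This congruence is preserved if we multiply $x$ by a nonzero constant.

\medskip\emph{Step 4: comparison of different blocks.} The function $\xi_\alpha$ has order $r$ along each $E_\sigma$ and order at least one along each $V_v$. Hence $\xi_\alpha^M/\pi$ is regular at all points of $W$ in its chart, except for the $Q_\sigma$. By (\ref{xi}), the restrictions of these functions glue to a regular function $\chi$ on the complement of the points $Q_\sigma$ in $W$.

On the complete curve $V_v$, the function $\chi$ is constant. Since $M$ is a power of $p$, this constant is $y_v^M$ for a unique $y_v\in k$. On the affine line $E_\sigma\setminus\{Q_\sigma\}$, the divisor of $\chi$ is
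$$
M\left(\operatorname{div}(h)-\sum\nolimits_{v\in\sigma}P_v\right)=MP_0.
$$
After rescaling $x$, we have $\chi=x^M$ on this line. Evaluation at $P_v$ gives $x_v=y_v$ for all $v\in\sigma$. These values are distinct and satisfy (\ref{blockeq}). Thus, $y$ is a solution, and the realization displays it.
\end{proof}

\subsection{From solutions to realizations}

\begin{proposition}\label{up}
Every good solution of $\sy$ is displayed by some realization of $T(\sy)$ over $R$.
\end{proposition}

\begin{proof}
Let $y$ be a good solution. We construct a patching datum with one line for each component of $D$. For a block $\sigma$, consider the polynomials
$$
G=x\prod\nolimits_{v\in\sigma}(x-y_v),\qquad U=1+x^d+x^{d+1}.
$$
The roots of $G$ are simple because $y$ is good. Those of $U$ are simple because $U'=x^d$.

The points $x_b$ on $E_\sigma$ are $\infty$ and the $y_v$, for $v\in\sigma$. Those on $B_\sigma$ are $0$, $\infty$ and the roots of $U$. On $V_v$ and $\Gamma$ we choose the required number of distinct points arbitrarily. The elements $t_i$ and their invariants are as follows.
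$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\mbox{line}&t_i&m_i&\delta_i\\\hline
\Gamma&s&1&0\\
B_\sigma&s^qU&q&0\\
V_v&(1+s)(s/y_v)^M&M&1\\
E_\sigma&(1+s^rG)(s^rG/x)^M&rM&r
\end{array}
$$
In all cases $2\delta_i<m_i$. It remains to give the data at the singular points, and to check the congruence in (\ref{match}).

Since $k$ is perfect, each $A_b$ has a coefficient field containing $k$. Thus, once the residue fields are identified, there is an isomorphism $\theta_b$ taking any given uniformizer to any given uniformizer. On the branches lying on $\Gamma$, the element $t_P$ will be a uniformizer. There, we identify the residue fields by any choice of local parameters, and we take $\theta_b(t_P)=s$.

\medskip\emph{Points of type} (a). Let $E_\sigma$ be $X=0$ and let $V_v$ be $Y=0$. Identify $Y$ with the parameter $G(x)$ of $E_\sigma$ at $y_v$, and identify $X$ with any local parameter $z$ of $V_v$. Let $\psi\in k[[Y]]$ be the expansion of $x$; it is a unit, with $\psi(0)=y_v$. Put
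$$
t_P=(1+X^rY)\left(X^rY/\psi\right)^M.
$$
On $E_\sigma$ we take $\theta_b(X)=s$, $\theta_b(Y)=G$, and then $\theta_b(t_P)=t_i$. On $V_v$ we take $\theta_b(X)=z$, $\theta_b(Y)=s/z^r$, and then
$$
\theta_b(t_P)/t_i=\left(y_v/\theta_b(\psi)\right)^M\equiv1\pmod{s^M}.
$$

\emph{Points of type} (b). Let $z=1/x$ be the parameter of $E_\sigma$ at $\infty$, and write
$$
z^nG=u_\sigma(z)=1+cz^e+w(z),
$$
where $z^e$ does not appear in $w$. Since $y$ is good, $w$ has order $\mu$, for either of the two possible forms of $(e,\mu)$. Define the branch of $E_\sigma$ by the parametrization $X=z^e$, $Y=w(z)$, which is birational because $e$ and $\mu$ are coprime. Let $f$ be its equation. Since $f(0,Y)$ has order $e$, we may normalize $f$ so that $f(0,Y)=Y^e$. Let $B_\sigma$ be $X=0$, with $Y$ identified with its coordinate $x$. Put
$$
\xi=(1+cX+Y)f^r,\qquad t_P=(1+\xi)\,\xi^MX^q.
$$

On $B_\sigma$, the function $\xi$ restricts to $(1+x)x^d=U-1$. We take $\theta_b(Y)=x$ and $\theta_b(X)=s/(U-1)^e$. Since $M=eq$, we get $\theta_b(t_P)/t_i\equiv1\pmod s$.

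On $E_\sigma$, start with an isomorphism $\theta$ such that $\theta(f)=s/z^3$. Then
$$
\theta(\xi)=s^rG\,(1+\eta),\qquad\eta\in s\,\kappa_b[[s]].
$$
As $G'\ne0$, Lemma \ref{hensel} applies to a lift of $s^rG$, with $g=0$ and $\delta=0$. It yields a $k$-automorphism $\rho$ of $\kappa_b[[s]]$, inducing the identity on $\kappa_b$, such that $\rho(s^rG)=\theta(\xi)$. For $\theta_b=\rho^{-1}\circ\theta$ we have $\theta_b(\xi)=s^rG$, so that
$$
\theta_b(t_P)/t_i=\left(\theta_b(X)/z^e\right)^q\equiv1\pmod{s^q}.
$$
This suffices, because $q>2r$.

\medskip\emph{Points of type} (c). Let $j$ be the intersection number, which is $1$ or $q-d-1$. Let $B_\sigma$ be $X=0$ and let $\Gamma$ be $X+Y^j=0$. Put
$$
t_P=X^q(X+Y^j).
$$
At a root of $U$, we take $\theta_b(Y)=U$ and $\theta_b(X)=s$ on $B_\sigma$. At $\infty$, the function $U/x^q$ has order $j$, which is prime to $p$. We take for $\theta_b(Y)$ a $j$-th root of this function, and $\theta_b(X)=sx$. In both cases, $\theta_b(t_P)/t_i\equiv1\pmod s$.

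\medskip We have obtained a patching datum, and Proposition \ref{patch} provides a model. In its completed local rings $B_P$, the elements $X,Y$ are regular parameters, and the branches have the parametrizations given above. Hence the special fibre is the configuration of Section \ref{subsecConf}. Its resolution is a realization of $T(\sy)$ which displays $y$.
\end{proof}

\section{Universality}\label{secUniv}

\noindent{\bf Proof of Theorem A. }Let $\sy$ be the block system given by Proposition \ref{encode}, and take $T=T(\sy)$. It can be computed in polynomial time, its genera are zero, and its multiplicities are bounded in terms of $p$.

For $1\le i\le m$, mark the vertex $E_{\sigma_i}$ with the edge coming from $Q_{\sigma_i}$, followed by the edges towards $V_{a_0}$, $V_{b_0}$ and $V_{c_i}$. If a realization displays $y$, its vector of cross-ratios is $\lambda(y)$.

By Proposition \ref{down}, every realization displays a solution, so this vector belongs to $S(k)$. Conversely, each point of $S(k)$ is $\lambda(y)$ for some good solution $y$, and Proposition \ref{up} provides a realization displaying $y$.\hfill$\Box$

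\medskip\noindent{\bf Proof of Theorem B. }Theorem A, applied to the equation $x_1=0$, gives a reduction type which has no realization in residue characteristic $p$.

Now take any polynomial system over $\F_p$, written as a straight-line program, and replace each variable with a sum of two new variables. Every element of $k$ is a sum of two elements of $k\setminus\{0,1\}$. Thus, the type attached by Theorem A to the new system is realizable over $R$ if and only if the original system has a solution in $k$. By the Nullstellensatz, this happens if and only if it has a solution in $\overline\F_p$.

Finally, an instance of 3-SAT is such a system. Each Boolean variable contributes the equation $x^2=x$, and each clause contributes the vanishing of a product of three factors of the form $x$ or $1-x$.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AW} M. Artin, G. Winters, \emph{Degenerate fibres and stable reduction of curves}, Topology {\bf 10} (1971), 373--383.

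\bibitem{Bea} D. Beaver, \emph{Efficient multiparty protocols using circuit randomization}, CRYPTO '91, Lecture Notes in Comput. Sci. {\bf 576}, Springer, 1992, 420--432.

\bibitem{Car} D. Cartwright, \emph{Lifting matroid divisors on tropical curves}, Res. Math. Sci. {\bf 2} (2015), Art. 23.

\bibitem{GM} B. Green, M. Matignon, \emph{Order $p$ automorphisms of the open disc of a $p$-adic field}, J. Amer. Math. Soc. {\bf 12} (1999), 269--303.

\bibitem{EGA} A. Grothendieck, J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} I, III, IV, Publ. Math. IH\'ES {\bf 4} (1960), {\bf 11} (1961), {\bf 20} (1964).

\bibitem{HS} D. Harbater, K. F. Stevenson, \emph{Patching and thickening problems}, J. Algebra {\bf 212} (1999), 272--304.

\bibitem{Kod} K. Kodaira, \emph{On compact analytic surfaces} II, Ann. of Math. {\bf 77} (1963), 563--626.

\bibitem{Liu} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

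\bibitem{MM} J. Mart\'inez-Mar\'in, \emph{Reduction types of curves in tame extensions}, arXiv:2611.28255.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. {\bf 1346}, Springer, 1988, 527--543.

\bibitem{NU} Y. Namikawa, K. Ueno, \emph{The complete classification of fibres in pencils of curves of genus two}, Manuscripta Math. {\bf 9} (1973), 143--186.

\bibitem{Ner} A. N\'eron, \emph{Mod\`eles minimaux des vari\'et\'es ab\'eliennes sur les corps locaux et globaux}, Publ. Math. IH\'ES {\bf 21} (1964), 5--128.

\bibitem{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. {\bf 164} (2006), 569--590.

\bibitem{Win} G. B. Winters, \emph{On the existence of certain families of curves}, Amer. J. Math. {\bf 96} (1974), 215--228.

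\end{thebibliography}

\end{document}
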